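\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarknu}[theorem]{Remark}

\def\coef#1{\left\langle#1\right\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Undecidable congruences]{The mod-$p^k$ behaviour of
differentially algebraic sequences is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is no general method for determining the
congruences of an integer sequence whose generating function satisfies
an algebraic differential equation. For each composite modulus
$m\ne4$, such as $8$, $9$ or $27$, it is undecidable whether a given
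residue class is attained, even for equations of bounded order with a
unique, convergent, solution. In fact, every recursively enumerable
set can be read off from the indices of the terms divisible by~$m$ in
such a sequence. For three consecutive terms, undecidability holds for
every modulus. We also show that, for every prime~$p$, the computation
modulo~$p$ of the numbers $\sum_k\binom n{k(k+1)}$, whose generating
function satisfies an equation of order three, is
$\#_p\mathrm P$-complete.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with the limits of the automatic derivation
of congruences for recursively defined sequences. We consider series
$F(z)=\sum_{n\ge0}f_nz^n$ with integer coefficients which are
\textit{differentially algebraic}, that is, which satisfy an equation
\begin{equation}\label{eq:ade}
\mathcal P\big(z;F(z),F'(z),\dots,F^{(s)}(z)\big)=0
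\end{equation}
with a non-zero polynomial $\mathcal P$ over the integers. We call
\eqref{eq:ade} \textit{admissible} if it has exactly one solution in
$\Q[[z]]$, and if this solution has integer coefficients and a
positive radius of convergence.

Krattenthaler and M\"uller \cite{KM}, extending their work with Kauers
\cite{KKM}, gave a method for finding $f_n$ modulo a prime power from
\eqref{eq:ade}. Whenever their Ansatz succeeds, it achieves two things.
It tells \textit{which residues occur}, and for which digit patterns
of~$n$; for instance, the number of connected non-crossing graphs is
never congruent to $7$ or $8$ modulo~$9$. It also yields the residue
of $f_n$ \textit{in time polynomial in $\log n$}. The automata of
Rowland and Yassawi \cite{RY}, which build on work of Denef and
Lipshitz \cite{DL87}, achieve the same for all diagonals of rational
functions. As is pointed out in \cite{KM}, neither approach contains
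the other, and one would like to have a method for all equations
\eqref{eq:ade}. Finite automata cannot suffice, as the series
$\sum z^{k^2}$ shows. For that series, however, both tasks are trivial,
so the example leaves room for a more powerful method. We shall see
that the first task is in general impossible, and that the second is
intractable unless $\mathrm{NP}=\mathrm{RP}$.

Let $v_B(n)$ be the exponent of the largest power of $B$ dividing~$n$,
and let $m\ne4$ be composite. Our main result,
Theorem~\ref{thm:main}, provides a prime power $B$ and a single
differentially algebraic series $U(z)$ with the following property.
\textit{For every recursively enumerable set $E$ of positive integers,
one can add an algebraic series to $U(z)$ so that the coefficients
$f_n$ of the sum satisfy}
\begin{equation}\label{eq:E}
E=\{v_B(n): f_n\equiv0\ (\mathrm{mod}\ m)\}.
\end{equation}
Consequently, \textit{no algorithm decides whether the solution of an
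admissible equation has a coefficient in a given residue class
modulo~$m$}. Nor can one decide whether the class is attained
infinitely often, or whether the indices at which it is attained are
recognised by a finite automaton; see Theorem~\ref{thm:undec}. If one
asks for three consecutive coefficients in the class, then the same is
true for every $m\ge2$.

The construction is based on Jacobi's theta series
\begin{equation}\label{eq:Theta}
\Theta(u,q)=\sum_{k\in\Z}u^kq^{k^2},
\end{equation}
whose differential equations are recalled in Section~\ref{sec:theta}.
It has three steps. (i) By substituting algebraic functions for~$u$, we
place an arbitrary automatic function of $k$ at an index which is
quadratic in~$k$ (Section~\ref{sec:auto}). (ii) We show that two
independent finite automata, one reading $k$ and the other $k^2-1$, can
verify the computation of a Turing machine (Section~\ref{sec:digits}).
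(iii) We combine these two tests in one congruence
(Section~\ref{sec:main}). The last section treats the number
$\sum_{k\ge0}\binom n{k(k+1)}$ of subsets of an $n$-set whose size is a
product of two consecutive integers. Modulo each prime, computing this
one sequence is as hard as counting the cliques in arbitrary graphs;
see Theorem~\ref{thm:hard}.

Let us indicate the relation to earlier work. Denef and Lipshitz showed
that equality of differentially algebraic series is decidable
\cite{DL84}, and that questions about their radius of convergence are
not \cite{DL89}. Guttmann, Jensen, Maillard and Pantone \cite{GJMP}
collected many differentially algebraic series which become algebraic
modulo primes, and asked how typical this is. Undecidable congruences
were found by Garrabrant and Pak \cite{GP} for pattern-avoiding
permutations, and by Pak and Soukup \cite{PS} for cogrowth sequences;
these sequences are not given by differential equations. Step~(i) uses
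Furstenberg's diagonal formula \cite{Fu} in the way in which Rowland
and Yassawi \cite{RYca} used it to realise automatic sequences as
columns of linear cellular automata. Step~(ii) uses the familiar idea
of checking a computation against a shifted copy of itself, cf.\
\cite{ESS,JM}. Hard problems involving the square of a single unknown
go back to Manders and Adleman \cite{MA}.

\section{The theta series $\Theta(u,q)$}\label{sec:theta}

A power series, or a holomorphic function on a disc, satisfies an
equation \eqref{eq:ade} with complex coefficients if and only if,
together with its derivatives, it generates a field of finite
transcendence degree over $\C(z)$. We call such functions
differentially algebraic as well. They include the algebraic functions,
and they are closed under sums, products, and rational substitutions.
Suppose that a series in $\Z[[z]]$ converges for $|z|<1$ and is
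differentially algebraic on some smaller disc. Then the equation holds
everywhere, by the identity theorem. It may be chosen with integer
coefficients, because \eqref{eq:ade} amounts to a system of linear
equations over $\Q$ for the coefficients of~$\mathcal P$.

The following lemma is classical in substance.

\begin{lemma}\label{lem:theta}
Let $C$ be a positive integer, and let $u(z)$ be an algebraic function
which is holomorphic and zero-free on a disc contained in
$\{0<|z|<1\}$. Then $\Theta(u(z),z^C)$ is differentially algebraic.
\end{lemma}

\begin{proof}
Put $\partial=u\,\partial/\partial u$. From \eqref{eq:Theta} we obtain
\begin{equation}\label{eq:heat}
q\frac{\partial\Theta}{\partial q}=\partial^2\Theta
\qquad\text{and}\qquad
\Theta(q^2u,q)=q^{-1}u^{-1}\Theta(u,q).
\end{equation}
Fix $q$ with $0<|q|<1$, and write $u=e^v$. By the triple product
identity, the zeros of $\Theta$, as a function of~$v$, are simple and
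form one coset $v_0+2\pi i\Z+2\log q\,\Z$. Hence
$W=\partial^2\log\Theta$ is an elliptic function of the form
$c-\wp(v-v_0)$. The equation $\wp'''=12\wp\wp'$ gives
$\partial^3W/\partial W=12c-12W$, and one more differentiation gives
\[
\partial W\cdot\partial^4W-\partial^2W\cdot\partial^3W
+12(\partial W)^3=0 .
\]
This identity holds for all $q$, and it expresses $\partial^6\Theta$
rationally in terms of $\Theta,\partial\Theta,\dots,\partial^5\Theta$.
Therefore any seven of the functions $\partial^j\Theta$ satisfy a
non-trivial polynomial relation with constant coefficients. The same
relations hold for $\theta_j(z)=(\partial^j\Theta)(u(z),z^C)$. By
\eqref{eq:heat},
\[
\theta_j'(z)=\frac{u'(z)}{u(z)}\,\theta_{j+1}(z)
+\frac Cz\,\theta_{j+2}(z).
\]
Thus the field $\C(z,u(z),\theta_0(z),\theta_1(z),\dots)$ is closed
under differentiation, and its transcendence degree over $\C(z)$ is at
most~$6$.
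\end{proof}

\section{Automatic sequences as coefficients of theta series}
\label{sec:auto}

A sequence is \textit{$b$-automatic} if a finite automaton computes its
$n$-th term from the base-$b$ digits of~$n$. We read digits starting
with the least significant one. A set $S$ of non-negative integers is
$b$-automatic if its characteristic function $\chi_S$ is. Throughout,
$p$ is a prime, and $\coef{z^n}f(z)$ is the coefficient of $z^n$
in~$f(z)$. We use three standard facts, all of which are effective.
\begin{enumerate}
\item[(A)] A set is $p^c$-automatic if and only if it is $p$-automatic,
and an integer multiple of a $p$-automatic set is $p$-automatic
\cite[Ch.~6]{AS}.
\item[(B)] A sequence over $\F_p$ is $p$-automatic if and only if its
generating function is algebraic over $\F_p(z)$ (Christol's theorem
\cite{CKMR}).
\item[(C)] The coefficients of an algebraic series in $\Z[[z]]$ are
$p$-automatic modulo every power of~$p$ \cite{DL87,RY}.
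\end{enumerate}

We begin with a known normal form, cf.\ \cite{Fu,RYca}.

\begin{lemma}\label{lem:lift}
Given an algebraic series $b(t)\in\F_p[[t]]$, one can compute an
integer $N$ and polynomials $P\in\Z[t]$ and $H\in\Z[t,Y]$ such that
\[
b(t)=P(t)+t^Ny(t)\quad\text{\em modulo }p,
\]
where $y(t)\in t\Z[[t]]$ is the unique solution of $y=tH(t,y)$.
\end{lemma}

\begin{proof}
Let $Q(t,Y)\ne0$ be a polynomial of least degree in $Y$ with
$Q(t,b)=0$. If its derivative $Q_Y$ were zero, then we could write
$Q=\sum_{r=0}^{p-1}t^rQ_r^p$, and all $Q_r(t,b)$ would vanish, contrary
to minimality. So $Q_Y\ne0$ and, again by minimality, $Q_Y(t,b)\neq0$.
Let $N-1$ be the order of the last series. Write $b=P+t^Ny$ with
$\deg P\le N$ and $y(0)=0$. Then
\[
Q(t,P+t^NY)=Q(t,P)+t^NQ_Y(t,P)\,Y+t^{2N}Y^2\widetilde Q(t,Y)
\]
for some polynomial $\widetilde Q$, and $Q_Y(t,P)$ has order $N-1$. On
putting $Y=y$, we see that $t^{2N}$ divides $Q(t,P)$. After division by
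a constant multiple of $t^{2N-1}$, the right-hand side therefore has
the form $Y-tH(t,Y)$. Now lift $P$ and $H$ to the integers. The
equation $y=tH(t,y)$ determines the coefficients of $y$ recursively,
over $\Z$ as well as over~$\F_p$.
\end{proof}

\begin{corollary}[cf.\ \cite{DL87}]\label{cor:lift}
Given a $p$-automatic set $V$, one can compute an algebraic series
$A(z)\in\Z[[z]]$ with $A(z)=\sum_{n\in V}z^n$ modulo~$p^2$.
\end{corollary}

\begin{proof}
By (B) and Lemma~\ref{lem:lift}, there is an algebraic series $A_1(z)$
with this property modulo~$p$. By (C), the coefficients of
$\big(A_1(z)-\sum_{n\in V}z^n\big)/p$ are $p$-automatic modulo~$p$.
Hence this series agrees modulo~$p$ with an algebraic series
$A_2(z)\in\Z[[z]]$. Take $A=A_1-pA_2$.
\end{proof}

The sum in \eqref{eq:Theta} extends over both signs of~$k$. We
therefore need a representation of automatic sequences which is
symmetric under $k\mapsto-k$.

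\begin{lemma}\label{lem:cheb}
Let $S$ be $p$-automatic. There are Laurent polynomials
$c_k(z)\in\Z[z,z^{-1}]$, a positive integer $\delta$, and algebraic
functions $\beta_i(z)$ and $u_i(z)\ne0$, $1\le i\le d$, such that, for
all $k\ge1$,
\begin{enumerate}
\item[(i)] $\coef{z^0}c_k(z)\equiv\chi_S(k)\pmod p$;
\item[(ii)] the exponents in $c_k(z)$ lie in $[-\delta k,\delta k]$,
and the absolute values of its coefficients have sum at
most~$\delta^k$;
\item[(iii)]
$c_k(z)=\sum_{i=1}^d\beta_i(z)\big(u_i^k(z)+u_i^{-k}(z)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $t=x/(1+x^2)$ is invertible in power series
over~$\Z$, and its inverse is algebraic. By (B), the identity
\begin{equation}\label{eq:b}
\sum_{k\in S}x^k=\frac{1-x^2}{1+x^2}\;b\Big(\frac x{1+x^2}\Big)
\end{equation}
thus defines an algebraic series $b(t)\in\F_p[[t]]$. Let $N,P,H,y$ be
as in Lemma~\ref{lem:lift}. We have
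\[
z-tH(t,z)=(z-y)\,J,\qquad
J=1-t\,\frac{H(t,z)-H(t,y)}{z-y}\in1+t\,\Z[z][[t]].
\]
Logarithmic differentiation with respect to $z$, in the ring
$\Z[z,z^{-1}][[t]]$, gives
\[
\frac{1-tH_Y(t,z)}{z-tH(t,z)}
=\sum_{j\ge0}y^jz^{-j-1}+\frac{J_z}{J}.
\]
The last term contains no negative power of~$z$. Consequently, the
constant term in $z$ of
\begin{equation}\label{eq:R}
P(t)+t^N\,\frac{z\,(1-tH_Y(t,z))}{1-tH(t,z)/z}
\end{equation}
is $P+t^Ny$, which equals $b(t)$ modulo~$p$.

Write \eqref{eq:R} as $\mathcal N(t)/\mathcal D(t)$, where $\mathcal N$
and $\mathcal D$ are polynomials in $t$ over $\Z[z,z^{-1}]$, and
$\mathcal D(0)=1$. Let $d$ exceed both degrees. The polynomial
$X^d\mathcal D(1/X)$ has only finitely many critical values. Hence
there is an integer $j\ne0$ for which $X^d\mathcal D(1/X)+pj$ has
distinct non-zero roots $W_1(z),\dots,W_d(z)$. We obtain a partial
fraction decomposition
\[
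\mathcal R(t):=\frac{\mathcal N(t)}{\mathcal D(t)+pj\,t^d}
=\sum_{i=1}^d\frac{\beta_i(z)}{1-W_i(z)\,t},
\]
and $\mathcal R$ agrees with \eqref{eq:R} modulo~$p$. Define the
$c_k(z)$ by
\begin{equation}\label{eq:ck}
\sum_{k\ge0}c_k(z)x^k
=\frac{1-x^2}{1+x^2}\;\mathcal R\Big(\frac x{1+x^2}\Big)
=\sum_{i=1}^d\beta_i(z)\,\frac{1-x^2}{1-W_i(z)x+x^2}.
\end{equation}
Then (i) follows from \eqref{eq:b}. The series \eqref{eq:ck} is a
quotient of polynomials in $x$ over $\Z[z,z^{-1}]$ whose denominator
has constant term~$1$. So the $c_k(z)$ satisfy a monic linear
recurrence over $\Z[z,z^{-1}]$, and (ii) follows by induction. Finally,
choose $u_i$ with $u_i+u_i^{-1}=W_i$. Then (iii) follows from
\[
\frac{1-x^2}{1-W_ix+x^2}=\frac1{1-u_ix}+\frac1{1-u_i^{-1}x}-1 .
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:G}
Let $S$ be $p$-automatic. For every sufficiently large integer $C$,
there is a differentially algebraic series $G(z)\in\Z[[z]]$, convergent
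for $|z|<1$, such that
\begin{equation}\label{eq:G}
\big\langle z^{C(k^2-1)}\big\rangle G(z)\equiv\chi_S(k)\pmod p
\qquad\text{for all }k\ge2 .
\end{equation}
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:cheb}, let $C\ge\delta$, and put
\[
G(z)=\sum_{k\ge2}c_k(z)\,z^{C(k^2-1)} .
\]
By (ii), this is a power series which converges for $|z|<1$. For
distinct $k,l\ge2$, we have $|Ck^2-Cl^2|\ge C(k+l)>\delta l$. Hence the
$l$-th summand does not contribute to the coefficient of
$z^{C(k^2-1)}$, and \eqref{eq:G} follows from~(i). On a small disc on
which the $\beta_i$ and $u_i$ are holomorphic and the $u_i$ have no
zeros, (iii) gives
\[
z^CG(z)=\sum_{i=1}^d\beta_i(z)\big(\Theta(u_i(z),z^C)-1\big)
-c_1(z)z^C .
\]
By Lemma~\ref{lem:theta}, this function is differentially algebraic.
\end{proof}

\section{Reading computations from the digits of squares}
\label{sec:digits}

We fix a deterministic universal Turing machine with one tape, which is
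infinite to the right, and with a distinguished input
letter~$\mathtt a$. We need the following property. From a machine
enumerating a set $E$ of positive integers, one can compute a word
$\pi$, containing neither $\mathtt a$ nor the blank, such that the
universal machine halts on the input $\mathtt a^e\pi$ if and only if
$e\in E$. Whenever $E$ is said to be given, we mean that $\pi$ is
given.

A \textit{configuration} is a finite word of tape symbols, exactly one
of which also carries a state. Its \textit{successor} is the
configuration of the same length reached after one step; it is
undefined if the head would leave the word. A halting configuration is
its own successor. We identify the letters of configurations with
elements of $\{2,3,\dots,D-1\}$, where $D$ is a fixed \textit{even}
integer. The digit $1$ will serve as a separator.

For a word $\mathbf x=x_0x_1\dots x_{a-1}$ over $\{0,1,\dots,D-1\}$ and
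integers $1\le e<w$, let $\mathbf x[e,w]$ be the word of triples
\[
(x_i,x_{i-e},x_{i-w}),\qquad i=0,1,\dots,a-1,
\]
where $x_i=0$ for $i<0$.

\begin{lemma}\label{lem:R}
Given $E$, one can compute a regular language $L$ with the following
properties.
\begin{enumerate}
\item[(i)] If $x_0=1$ and $\mathbf x[e,w]\in L$, then $e\in E$.
\item[(ii)] If $e\in E$, then, for some $w>e$, there are arbitrarily
long words $\mathbf x$ with $x_0=1$ and $\mathbf x[e,w]\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ consist of the words of triples
$(\xi_i,\eta_i,\zeta_i)$, $i=0,1,\dots$, such that
\begin{enumerate}
\item[(a)] the $\xi_i$ form a word
$1\,\kappa_0\,1\,\kappa_1\,1\cdots1\,\kappa_t\,1$, where the $\kappa_j$
are configurations, and $\kappa_t$ is halting;
\item[(b)] $\kappa_0$ is the initial configuration for the input
$\mathtt a^h\pi$, padded with blanks, where $h\ge1$ is the least index
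with $\eta_h\ne0$;
\item[(c)] for $i>0$, we have $\xi_i=1$ if and only if $\zeta_i=1$;
\item[(d)] for $1\le j\le t$, the configuration $\kappa_j$ is the
successor of the word formed by the $\zeta_i$ in the same positions.
\end{enumerate}
Each condition can be checked by a finite automaton. For (b), note that
the last letter $\mathtt a$ of $\kappa_0$ has to stand exactly in
position~$h$.

Suppose that $x_0=1$ and $\mathbf x[e,w]\in L$. By (c), the separators
stand exactly at the multiples of~$w$. Hence the word of $\zeta_i$'s in
(d) is $\kappa_{j-1}$. In (b), we have $h=e$. So $\mathbf x$ records a
halting computation on the input $\mathtt a^e\pi$, which proves~(i).
For (ii), write down this computation with configurations of a common,
sufficiently large length $w-1$, and repeat the halting configuration
as often as desired.
\end{proof}

Put $\sigma=(1+D+D^2)^2-1$, and fix a power $B$ of $p$ with
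$B>\sigma+2D^3$. From now on, $S$ denotes the set of all integers
\begin{equation}\label{eq:S}
k=1+DB^e+D^2B^w+B^a\sum_{i\ge0}x_iB^i,
\end{equation}
where $1\le e<w<a$, $x_0=1$, and $0\le x_i<D$, with almost all $x_i$
equal to zero. This set is defined by a regular pattern of base-$B$
digits, so it is $p$-automatic. It does not depend on~$E$.

Squaring \eqref{eq:S} superimposes three shifted copies of the digits
$x_i$. It also produces the square of $\sum x_iB^i$, over whose digits
we have no control. An automaton cannot compare lengths, and so it
cannot tell from $k$ whether the two parts overlap. The next proof
shows that the boundaries between them can be recognised in $k^2-1$
from the digits modulo~$4$.

\begin{proposition}\label{prop:V}
Given $E$, one can compute a $p$-automatic set $V$ such that the set
$\mathcal K=\{k\in S:k^2-1\in V\}$ satisfies
\[
\{v_B(k^2-1):k\in\mathcal K\}=E .
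\]
If $E$ is not empty, then $\mathcal K$ is infinite.
\end{proposition}

\begin{proof}
Let $k$ be as in \eqref{eq:S}. With $y=1+DB^e+D^2B^w$ and
$x=\sum x_iB^i$, we have
\begin{equation}\label{eq:square}
k^2-1=(y^2-1)+2xyB^a+x^2B^{2a}.
\end{equation}
We expand the three summands as polynomials in~$B$. The first is
\[
2DB^e+D^2B^{2e}+2D^2B^w+2D^3B^{e+w}+D^4B^{2w}.
\]
Its coefficients are divisible by~$4$, and their sum is~$\sigma$. In
the second, the coefficient of $B^{a+i}$ is
\begin{equation}\label{eq:triple}
2\,(x_i+Dx_{i-e}+D^2x_{i-w}).
\end{equation}
This number is even, it is at most $2D^3-2$, and it equals $2$ for
$i=0$. The lowest term of the third summand is $B^{2a}$, with
coefficient~$1$. Hence the coefficients of $B^0,B^1,\dots,B^{2a}$ in
\eqref{eq:square} are less than~$B$, so they are the lowest base-$B$
digits of $k^2-1$. We conclude that
\begin{itemize}
\item the lowest non-zero digit is in position $e$, that is,
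$v_B(k^2-1)=e$;
\item the lowest digit not divisible by $4$ is in position $a$;
\item the lowest odd digit is in position $2a$;
\item the digits below position $a$ have sum $\sigma$ if and only if
$2w<a$, and in this case the digits in positions $a,\dots,2a-1$ are
given by \eqref{eq:triple}.
\end{itemize}

Now let $V$ be the set of integers whose base-$B$ digits
$N_0,N_1,\dots$ pass the following test. There is a least position
$\alpha$ with $4\nmid N_\alpha$, and a least position $\alpha'$ with
$N_{\alpha'}$ odd. We have $N_0+\dots+N_{\alpha-1}=\sigma$. Each of
$N_\alpha,\dots,N_{\alpha'-1}$ has the form $2(\xi+D\eta+D^2\zeta)$
with $0\le\xi,\eta,\zeta<D$, and the resulting word of triples belongs
to the language $L$ of Lemma~\ref{lem:R}. A finite automaton can carry
out this test, so $V$ is $p$-automatic by~(A).

By the four observations, $k^2-1$ lies in $V$ if and only if $2w<a$ and
$\mathbf x[e,w]\in L$, where $\mathbf x=x_0\dots x_{a-1}$. Both
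assertions now follow from Lemma~\ref{lem:R}.
\end{proof}

As a small illustration of the digit computation, take $D=2$, $e=1$,
$w=2$, $a=5$, and $x=1+B^2$. The digits of $k^2-1$ are
\[
0,4,12,16,16\ \big|\ 2,4,10,4,8\ \big|\ 1,0,2,0,1 .
\]
The first group has sum $\sigma=48$. The second decodes to the triples
$(1,0,0)$, $(0,1,0)$, $(1,0,1)$, $(0,1,0)$, $(0,0,1)$, that is, to the
word $10100$ and its shifts by one and two places.

\section{Differentially algebraic sequences modulo $m$}
\label{sec:main}

Let $m\ge2$. If $m$ has an odd prime factor, let $p$ be one of them;
otherwise let $p=2$. Let $B$ and $S$ be as in
Section~\ref{sec:digits}. We apply Proposition~\ref{prop:G} to $S$,
with an integer $C$ not divisible by~$p$, and obtain a series $G(z)$.
By Lemma~\ref{lem:theta}, the series
\[
T(z)=\sum_{k\ge2}z^{C(k^2-1)}=\frac{\Theta(1,z^C)-1}{2z^C}-1
\]
is also differentially algebraic. So far, nothing depends on~$E$.

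Given $E$, let $V$ and $\mathcal K$ be as in Proposition~\ref{prop:V}.
By (A) and Corollary~\ref{cor:lift}, we can compute an algebraic series
$A_E(z)\in\Z[[z]]$ with
\begin{equation}\label{eq:AE}
A_E(z)=\sum_{N\in V}z^{CN}\quad\text{modulo }p^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $m\ne4$ be composite. There are a prime power $B$ and a convergent
differentially algebraic series $U(z)\in\Z[[z]]$ with the following
property. Given a recursively enumerable set $E$ of positive integers,
one can compute an algebraic series $A(z)\in\Z[[z]]$ such that the
coefficients $f_n$ of $U(z)+A(z)$ satisfy \eqref{eq:E}.
\end{theorem}

\begin{proof}
Put $\lambda=\mu=m/p$ if $p$ is odd, and $\lambda=m/4$, $\mu=m/2$ if
$p=2$. By the assumption on $m$, the number $\lambda$ is an integer
with $\lambda\ge2$. It divides $\mu$ and $m$. Moreover, $m$ divides
$p^2\lambda$ and $p\mu$, but none of $\lambda$, $\mu$, $\lambda+\mu$.
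Define
\[
U(z)=T(z)+\mu\,G(z)-\frac{1+\lambda+\mu}{1-z}
\qquad\text{and}\qquad A(z)=\lambda A_E(z).
\]
If $n$ is not of the form $C(k^2-1)$ with $k\ge2$, then
$f_n\equiv-1\pmod\lambda$, and hence $m\nmid f_n$. If $n=C(k^2-1)$ with
$k\ge2$, then \eqref{eq:G} and \eqref{eq:AE} give
\[
f_n\equiv\lambda\big(\chi_V(k^2-1)-1\big)+\mu\big(\chi_S(k)-1\big)
\pmod m .
\]
The right-hand side is divisible by $m$ exactly when both
characteristic functions equal~$1$. Therefore
\begin{equation}\label{eq:Z}
\{n:m\mid f_n\}=\{C(k^2-1):k\in\mathcal K\}.
\end{equation}
Since $p\nmid C$, Proposition~\ref{prop:V} yields \eqref{eq:E}.
\end{proof}

In particular, if $E$ is not recursive, then we obtain a single
sequence whose table of congruences is not computable: no algorithm
decides, given~$e$, whether $m\mid f_n$ for some $n$ with $v_B(n)=e$.

For an arbitrary modulus, the three tests can be placed side by side
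instead.

\begin{proposition}\label{prop:three}
Let $m\ge2$. The coefficients $f_n$ of
\[
\frac mp\Big(T(z^4)+z\,G(z^4)+z^2A_E(z^4)-\frac1{1-z}\Big)
\]
satisfy
\begin{equation}\label{eq:Z3}
\{n:m\text{ divides }f_n,\ f_{n+1},\text{ and }f_{n+2}\}
=\{4C(k^2-1):k\in\mathcal K\}.
\end{equation}
\end{proposition}

\begin{proof}
We have $f_{4j+3}=-m/p$ for all~$j$. So every $n$ on the left-hand side
has the form $4j$, and the condition on $n$ is that the coefficients of
$z^j$ in $T$, $G$, and $A_E$ are all congruent to $1$ modulo~$p$. This
says that $j=C(k^2-1)$ with $k\in S$ and $k^2-1\in V$.
\end{proof}

It remains to pass from series to equations. The next lemma is a
variant of known results (see \cite{DL84}), and we prove it in the
Appendix. An algebraic series is understood to be given by a polynomial
equation together with a procedure for computing its coefficients.

\begin{lemma}\label{lem:eq}
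Let $U(z)\in\Z[[z]]$ be a convergent differentially algebraic series
with computable coefficients. There is an integer $s$ with the
following property. Given an algebraic series $A(z)\in\Z[[z]]$, write
$U(z)+A(z)=\sum f_nz^n$. Then one can compute an integer $N$ and an
admissible equation of order at most $s$ whose solution is
$\sum_{n\ge0}f_{n+N}z^n$.
\end{lemma}

\begin{theorem}\label{thm:undec}
Fix integers $m\ge2$ and $r$. For the solution $\sum f_nz^n$ of an
admissible equation, let
\[
Z_1=\{n:f_n\equiv r\ (\mathrm{mod}\ m)\},\qquad
Z_3=\{n:n,\ n+1,\ n+2\in Z_1\}.
\]
There is an integer $s$ such that each of the following questions is
undecidable for $Z=Z_3$ and admissible equations of order at most~$s$:
\begin{enumerate}
\item[(i)] Is $Z$ empty?
\item[(ii)] Is $Z$ finite?
\item[(iii)] Is $Z$ automatic, in a prescribed base or in some base?
\end{enumerate}
If $m$ is composite and $m\ne4$, then the same holds for $Z=Z_1$.
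\end{theorem}

\begin{proof}
Given a Turing machine, let $E=\{1\}$ if it halts on the empty tape,
and $E=\emptyset$ otherwise. A machine enumerating $E$ can be written
down. Take the series of Theorem~\ref{thm:main} (for $Z_1$) or of
Proposition~\ref{prop:three} (for $Z_3$), and add $r/(1-z)$. The result
is the sum of a fixed series and a computable algebraic series, so
Lemma~\ref{lem:eq} applies. By \eqref{eq:Z} and \eqref{eq:Z3}, we
obtain an admissible equation of bounded order for which $Z$ consists
of the non-negative numbers of the form
\[
C'(k^2-1)-N,\qquad k\in\mathcal K,
\]
with $C'=C$ or $C'=4C$. If the machine does not halt, then $Z$ is
empty, and all three questions have a positive answer. If it halts,
then $Z$ is infinite. It remains to show that, in this case, $Z$ is not
automatic in any base.

Suppose that it is. By the pumping lemma, $Z$ contains an increasing
sequence of the form $\alpha\rho^j+\beta$, $j\ge0$, with an integer
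$\rho\ge2$ and rational numbers $\alpha,\beta$. The corresponding
elements $k_j$ of $S$ satisfy $k_j^2=\alpha'\rho^j+\beta'$ for suitable
$\alpha',\beta'$. Hence
\[
(k_{j+2}-\rho k_j)(k_{j+2}+\rho k_j)=\beta'(1-\rho^2).
\]
The first factor is an integer, and the second tends to infinity. So
the right-hand side is zero, and $k_{2j}=\rho^jk_0$ for all~$j$. The
elements of $S$ are prime to~$p$. Thus $p\nmid\rho$, and
$\log\rho/\log B$ is irrational. It follows that some $\rho^jk_0$ has
leading base-$B$ digit $B-1$. But, by \eqref{eq:S}, the leading digit
of an element of $S$ is less than~$D$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $m\ne4$ be composite. Among admissible equations whose solution has
a coefficient divisible by~$m$, the least index of such a coefficient
is not bounded by any computable function of the equation.
\end{corollary}

\begin{proof}
For the equations in the preceding proof, such a bound would reduce
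question~(i) to the computation of finitely many coefficients.
\end{proof}

\begin{remarknu}\label{rem:scope}
(1) Admissible equations determine their solution over $\Q$. In
\cite[Sec.~4]{KM} it is assumed, in addition, that the equation
determines the solution over every ring $\Z/p^\gamma\Z$. We do not
claim this for the equations constructed here.

\smallskip
(2) Theorem~\ref{thm:undec} does not settle the case of $Z_1$ when $m$
is a prime or $m=4$. For $m=4$, question~(i) contains the problem of
deciding whether a $2$-automatic set $V$ contains a square, which is
listed as open in \cite{ESS}. Indeed, with $A(z)$ as in
Corollary~\ref{cor:lift}, this happens if and only if
$\sum_{k\ge0}z^{k^2}+2A(z)$ has a coefficient congruent to~$3$. In the
same way, the case of an odd prime $m=p$ contains the analogous problem
in base~$p$.
\end{remarknu}

\section{The number of subsets of size $k(k+1)$ modulo primes}
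\label{sec:hard}

We turn to the extraction of a single coefficient. Let
\[
b_n=\sum_{k\ge0}\binom n{k(k+1)}.
\]
The first values are $1,1,2,4,7,11,17,29$. The generating function is
\[
\sum_{n\ge0}b_nz^n=\frac{\Theta(q,q)}{2(1-z)},\qquad q=\frac z{1-z}.
\]
It is differentially algebraic by Lemma~\ref{lem:theta}. In fact, it
satisfies an equation of order three, since, by Jacobi \cite{Ja}, the
theta constant $q^{1/4}\Theta(q,q)$ does.

The class $\#_p\mathrm P$ consists of the functions which count,
modulo~$p$, the accepting paths of a non-deterministic polynomial-time
Turing machine. Faben \cite[Sec.~3]{Fa} proved that, for every
prime~$p$, counting the independent sets of a graph modulo~$p$ is
complete for this class under polynomial-time Turing reductions. By
passing to the complementary graph, the same holds for cliques. The
empty set counts as a clique.

\begin{theorem}\label{thm:hard}
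Let $p$ be a prime. Given a simple graph $\Gamma$ with $\ell$ vertices,
one can compute in polynomial time an integer $n$ with $O(\ell^3)$
digits such that $b_n$ is congruent modulo~$p$ to the number of cliques
of~$\Gamma$. The problem of computing $b_n$ modulo~$p$ from the digits
of $n$ is $\#_p\mathrm P$-complete.
\end{theorem}

\begin{proof}
We use Lucas' congruence in the form
\begin{equation}\label{eq:Lucas}
\binom{n_0+Qn_1}{j_0+Qj_1}\equiv\binom{n_0}{j_0}\binom{n_1}{j_1}\pmod p,
\end{equation}
where $Q$ is a power of $p$, and $0\le n_0,j_0<Q$.

Number the vertices $1,2,\dots,\ell$, and put $e_i=2(i+2\ell i^2)$. The
sums $e_i+e_j$ with $i\le j$ are distinct even numbers. Indeed,
$(e_i+e_j)/2$, taken modulo $2\ell$, determines $i+j$, and then
$i^2+j^2$ is determined as well. Let
\[
M=\sum_{i=1}^\ell p^{e_i},\qquad
M'=\sum_{i=1}^\ell p^{2e_i}
+2\sum_{\{i,j\}\text{ an edge}}p^{e_i+e_j},
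\]
so that $M'\le M^2$. Let $Q$ be the least power of $p$ exceeding $2M$,
and put
\[
n=QM+Q^2M' .
\]

By \eqref{eq:Lucas}, the $k$-th term of $b_n$ vanishes modulo~$p$
unless $Q$ divides $k(k+1)$. If it does, then either $k=Qx$ with
$x\ge0$, or $k=-Qx-1$ with $x<0$. In both cases,
$k(k+1)=Qx+Q^2x^2$. If $|x|>M$, then $k>QM$, hence $k(k+1)>n$, and the
term is zero. If $-M\le x<0$, then the base-$Q$ digit of $k(k+1)$ in
position $1$ is $Q+x$, which exceeds $M$, and the term vanishes
modulo~$p$. Therefore
\[
b_n\equiv\sum_{x=0}^M\binom Mx\binom{M'}{x^2}\pmod p .
\]
Modulo~$p$, the first factor is $1$ if $x=\sum_{i\in I}p^{e_i}$ for a
set $I$ of vertices, and $0$ otherwise. For such an $x$,
\[
x^2=\sum_{i\in I}p^{2e_i}+2\sum_{i,j\in I,\ i<j}p^{e_i+e_j}.
\]
Here, as in $M'$, each term occupies a single base-$p$ position of its
own. (For $p=2$, the term $2p^{e_i+e_j}$ is a digit $1$ in the odd
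position $e_i+e_j+1$.) Hence, modulo~$p$, the second factor is $1$ if
$I$ is a clique, and $0$ otherwise. This proves the first assertion,
and with it the hardness.

The problem belongs to $\#_p\mathrm P$. Namely, a machine can guess
$k\in\{0,\dots,n\}$ and $j\in\{0,\dots,p-1\}$, compute the least
non-negative residue of $\binom n{k(k+1)}$ by \eqref{eq:Lucas}, and
accept if $j$ is smaller than this residue.
\end{proof}

\begin{corollary}\label{cor:NP}
If, for some prime $p$, the residue of $b_n$ modulo~$p$ can be computed
in time polynomial in $\log n$, then $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hard}, one could then count the solutions of a
Boolean formula modulo~$p$ in polynomial time. In particular, one could
distinguish formulae with no solution from those with exactly one.
Valiant and Vazirani \cite{VV} proved that this implies
$\mathrm{NP}=\mathrm{RP}$.
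\end{proof}

\section*{Appendix: Proof of Lemma~\ref{lem:eq}}

Let $s$ be the least order of an equation \eqref{eq:ade} for~$U$. The
field $\mathbb K=\Q(z,U,\dots,U^{(s)})$ is closed under
differentiation, and it has transcendence degree $s$ over $\Q(z)$. An
irreducible equation of order $s$ enables us to compute in
$\mathbb K$. Since $U$ is fixed, this equation can be built into the
algorithm. Put $F=U+A$ and $\vartheta=z\,d/dz$. For
$\mathcal Q\in\Z[z,Y_0,\dots,Y_s]$, write
\[
\mathcal Q[F]=\mathcal Q(z,F,\vartheta F,\dots,\vartheta^sF).
\]

First, we can decide whether $g=\mathcal Q[F]$ is zero. A square-free
equation for $A$ expresses the derivatives of $A$ as polynomials in $A$
over $\Q(z)$. So $g$ is a polynomial in $A$ over $\mathbb K$, and
elimination yields a non-zero polynomial over $\mathbb K$ which
vanishes at~$g$. Write it as $X^j\varphi(X)$ with $\varphi(0)\ne0$.
Exactly one of the series $g$ and $\varphi(g)$ is zero. We expand both
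until a non-zero coefficient appears.

The series $F,\vartheta F,\dots,\vartheta^sF$ are algebraic over
$\mathbb K$, and hence algebraically dependent over $\Q(z)$. A relation
$\mathcal Q$ of least total degree in $Y_0,\dots,Y_s$ satisfies
\[
\mathcal Q[F]=0\qquad\text{and}\qquad
\mathcal Q_{Y_j}[F]\ne0\quad\text{for some }j .
\]
By the preceding paragraph, exhaustive search finds a polynomial
$\mathcal Q$ with these two properties. Let $\nu$ be the least order of
the series $\mathcal Q_{Y_j}[F]$, $0\le j\le s$, and consider the
non-zero polynomial
\[
\psi(n)=\sum_{j=0}^sn^j\coef{z^\nu}\mathcal Q_{Y_j}[F].
\]
Choose $N$ larger than $\nu$ and larger than all integer roots
of~$\psi$. If $h=cz^n+\cdots$ with $c\ne0$ and $n\ge N$, then, since
$2n>n+\nu$, Taylor's formula gives
\[
\mathcal Q[F+h]=c\,\psi(n)\,z^{n+\nu}+O(z^{n+\nu+1})\ne0 .
\]
Hence the equation
\[
\mathcal Q\big[f_0+f_1z+\dots+f_{N-1}z^{N-1}+z^NY(z)\big]=0
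\]
has $Y(z)=\sum_{n\ge0}f_{n+N}z^n$ as its only solution in $\Q[[z]]$.
This solution has integer coefficients. It converges near the origin,
because $U$ and the algebraic series $A$ do. So the equation is
admissible. \qed

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \textit{Automatic
Sequences}, Cambridge University Press, 2003.

\bibitem{CKMR} G. Christol, T. Kamae, M. Mend\`es France and G. Rauzy,
Suites alg\'ebriques, automates et substitutions, \textit{Bull. Soc.
Math. France} \textbf{108} (1980), 401--419.

\bibitem{DL84} J. Denef and L. Lipshitz, Power series solutions of
algebraic differential equations, \textit{Math. Ann.} \textbf{267}
(1984), 213--238.

\bibitem{DL87} J. Denef and L. Lipshitz, Algebraic power series and
diagonals, \textit{J. Number Theory} \textbf{26} (1987), 46--67.

\bibitem{DL89} J. Denef and L. Lipshitz, Decision problems for
differential equations, \textit{J. Symbolic Logic} \textbf{54} (1989),
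941--950.

\bibitem{ESS} J. Endrullis, J. Shallit and T. Smith, Undecidability and
finite automata, arXiv:1702.01394.

\bibitem{Fa} J. Faben, The complexity of counting solutions to
Generalised Satisfiability Problems modulo~$k$, arXiv:0809.1836.

\bibitem{Fu} H. Furstenberg, Algebraic functions over finite fields,
\textit{J. Algebra} \textbf{7} (1967), 271--277.

\bibitem{GP} S. Garrabrant and I. Pak, Pattern avoidance is not
P-recursive, preprint, 2015.

\bibitem{GJMP} A. J. Guttmann, I. Jensen, J.-M. Maillard and
J. Pantone, Is the full susceptibility of the square-lattice Ising
model a differentially algebraic function?, arXiv:1607.04168.

\bibitem{Ja} C. G. J. Jacobi, \"Uber die Differentialgleichung, welcher
die Reihen $1\pm2q+2q^4\pm2q^9+$ etc.,
$2\sqrt[4]q+2\sqrt[4]{q^9}+2\sqrt[4]{q^{25}}+$ etc.\ Gen\"uge leisten,
\textit{J. Reine Angew. Math.} \textbf{36} (1848), 97--112.

\bibitem{JM} J. P. Jones and Yu. V. Matijasevi\v c, Register machine
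proof of the theorem on exponential Diophantine representation of
enumerable sets, \textit{J. Symbolic Logic} \textbf{49} (1984),
818--829.

\bibitem{KKM} M. Kauers, C. Krattenthaler and T. W. M\"uller, A method
for determining the mod-$2^k$ behaviour of recursive sequences, with
applications to subgroup counting, \textit{Electron. J. Combin.}
\textbf{18}(2) (2012), Art.~P37.

\bibitem{KM} C. Krattenthaler and T. W. M\"uller, A method for
determining the mod-$p^k$ behaviour of recursive sequences,
arXiv:1508.02580.

\bibitem{MA} K. L. Manders and L. Adleman, NP-complete decision
problems for binary quadratics, \textit{J. Comput. System Sci.}
\textbf{16} (1978), 168--184.

\bibitem{PS} I. Pak and D. Soukup, Algebraic and arithmetic properties
of the cogrowth sequence of nilpotent groups, preprint, 2022.

\bibitem{RY} E. Rowland and R. Yassawi, Automatic congruences for
diagonals of rational functions, \textit{J. Th\'eor. Nombres Bordeaux}
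\textbf{27} (2015), 245--288.

\bibitem{RYca} E. Rowland and R. Yassawi, A characterization of
$p$-automatic sequences as columns of linear cellular automata,
\textit{Adv. in Appl. Math.} \textbf{63} (2015), 68--89.

\bibitem{VV} L. G. Valiant and V. V. Vazirani, NP is as easy as
detecting unique solutions, \textit{Theoret. Comput. Sci.} \textbf{47}
(1986), 85--93.

\end{thebibliography}
\end{document}
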